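\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stochastic Navier--Stokes--Korteweg equations]{A short proof of global well-posedness for the 1D stochastic Navier--Stokes--Korteweg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pescatore has shown that the one-dimensional Navier--Stokes--Korteweg equations with viscosity $\rho^\alpha$, capillarity $\rho^\beta$ and multiplicative noise have a unique global strong pathwise solution when $2\alpha-4\le\beta\le2\alpha-1$ and either $\alpha\le\frac12$ or $\beta\le-2$. We give a short self-contained proof. A change of unknowns turns the equations into a coercive parabolic system, whose Galerkin approximations converge in probability on the given stochastic basis. The solution persists as long as $\log\rho$ is bounded and $\rho_x$, $u$ are bounded in $L^2$, and the energy and the BD entropy provide these bounds. The proof uses no compactness argument and no moments of the initial data.
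\end{abstract}

\maketitle

\section{Introduction}\label{S1}
\noindent
On the torus $\T=\R/\mathbb Z$, the density $\rho>0$ and the velocity $u$ of a viscous capillary fluid under a random force solve
\begin{equation}\label{NSK}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
\dd(\rho u)+(\rho u^2+p)_x\,\dd t=(\mu u_x+\mathcal K)_x\,\dd t+\sum_{k\ge1}\rho F_k(x,\rho,u)\,\dd W_k,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
The pressure, viscosity and capillarity are
\[
p=\rho^\gamma,\qquad \mu=\rho^\alpha,\qquad \kappa=\rho^\beta,\qquad \gamma\ge1,\quad\alpha\ge0,\quad\beta\in\R,
\]
and the Korteweg stress $\mathcal K=\rho(\kappa\rho_x)_x-\frac12(\kappa+\rho\kappa')\rho_x^2$ satisfies
\[
\mathcal K_x=\rho\,\partial_x\big((\kappa\rho_x)_x-\tfrac12\kappa'\rho_x^2\big).
\]
Let $\Pi=\rho^\gamma/(\gamma-1)$ if $\gamma>1$ and $\Pi=\rho\log\rho$ if $\gamma=1$, so that $\rho\Pi''=p'$. Let $Q=\mu\rho_x/\rho^2$. The energy and the Bresch--Desjardins (BD) entropy are
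\[
\mathcal H=\int_\T\Big(\frac{\rho u^2}2+\Pi+\frac{\kappa\rho_x^2}2\Big)\dd x,\qquad
\mathcal E=\int_\T\Big(\frac{\rho(u+Q)^2}2+\Pi+\frac{\kappa\rho_x^2}2\Big)\dd x .
\]
Two conditions on the exponents enter. The strong coercivity condition of Germain and LeFloch \cite{GL},
\begin{equation}\label{SCC}\tag{SCC}
2\alpha-4\le\beta\le2\alpha-1,
\end{equation}
gives a sign to the dissipation of $\mathcal E$. The no-vacuum condition is
\begin{equation}\label{NV}\tag{NV}
\alpha\le\tfrac12\quad\text{or}\quad\beta\le-2 .
\end{equation}

Pescatore \cite{P} proved that \eqref{NSK} is locally well posed for all exponents, and globally well posed under \eqref{SCC} and \eqref{NV}. The local solution is built there following \cite{BFH}: by truncation in $W^{2,\infty}$, tightness, Skorokhod's theorem and the Gy\"ongy--Krylov lemma. It is then continued by three successive higher-order estimates. Each requires its own cancellations and stopping times, and the first uses a bound on $\rho_{xx}$ drawn from the entropy dissipation.

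We prove both theorems by a shorter route. Let $r$ be a primitive of $\sqrt{\kappa/\rho}$ with respect to $\rho$. In the unknowns
\[
q=r+r_x,\qquad v=u+\eps q,
\]
with $\eps>0$ small, \eqref{NSK} is a second-order system whose diffusion matrix is positive definite while $\log\rho$ stays bounded. Both components now gain a derivative, so no cancellation has to be tracked and one estimate covers all Sobolev orders. The Galerkin approximations form a Cauchy sequence, so the probability space never changes. Finally, the nonlinearity need only be truncated in $L^2$. Hence the solution lives as long as
\begin{equation}\label{Z}
\cZ(\rho,u)=\|\log\rho\|_{L^\infty}+\|\rho_x\|_{L^2}+\|u\|_{L^2}
\end{equation}
is bounded, and $\mathcal H+\mathcal E$ controls this quantity directly. All the probabilistic estimates come from one elementary Gronwall lemma.

We turn to earlier work and to the origin of the ingredients. For deterministic flows in one dimension, large global strong solutions were obtained in \cite{CH,CCDZ,BH} under various restrictions on $\mu$ and $\kappa$. Weak solutions are constructed in \cite{GL,ABS}, and \cite{ABS} also points out that smooth solutions are global when $\alpha<\frac12$ or $\beta<-2$ within \eqref{SCC}. With noise, the case $\beta=-1$ is treated in \cite{DPS1}. The paper \cite{DPS2} gives an $H^2\times H^1$ version of the global theorem for additive noise, along the route of \cite{P}, together with a stability estimate in $H^1\times L^2$.

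The entropy $\mathcal E$ goes back to \cite{BD}; see \cite{MV} for its use against vacuum. Section~\ref{S3} is a condensed form of the entropy estimates of \cite{GL,ABS,P}. The variable $r_x$ comes from \cite{BDD}, and both $r$ and $r_x$ are used in \cite{P}. That viscosity and capillarity together have a parabolic effect is known from \cite{DD,K}. The unknown $v$ is a variant of the effective velocities of \cite{J,CH,BH}; taking $\eps$ small removes the need for a relation between $\mu$ and $\kappa$. Estimate \eqref{mono} below is a local monotonicity property in the sense of \cite{LR}, and the idea of proving that stochastic Galerkin approximations are Cauchy appears in \cite{GZ}. An abstract theory of coercive quasilinear equations is developed in \cite{AV}. The Gronwall lemma belongs to the family of \cite{L,S,G}. Our contribution is the reduction of \eqref{NSK} to a coercive system and the resulting continuation criterion. No result of the papers just cited is assumed.

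\medskip\noindent
\textbf{Outline of the paper.} Section~\ref{S2} contains the hypotheses and the two theorems. In Section~\ref{S3} we bound $\cZ$ by the energy and the entropy. Section~\ref{S4} constructs the maximal solution, and Section~\ref{S5} shows that it is global. The appendix contains the Gronwall lemma and a product inequality.

\section{Definitions and main results}\label{S2}
\noindent
We write $\|f\|_m^2=\sum_{j\le m}\|\partial_x^jf\|_{L^2}^2$ for the norm of $H^m(\T)$, $(\cdot,\cdot)_m$ for its scalar product, and $\|\cdot\|_\infty$ for the supremum norm. For a sequence $G=(G_k)$ we put $\|G\|_m^2=\sum_k\|G_k\|_m^2$. Integrals without a domain are over $\T$. The letter $\cM$ denotes a continuous local martingale starting at $0$, which may change from line to line. A family of random variables $X_i$ is \emph{bounded in probability} if $\sup_i\PP(|X_i|>a)\to0$ as $a\to\infty$.

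\subsection{Assumptions on the noise and the data}
Fix an integer $s\ge3$, a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfying the usual conditions, and independent $(\mathcal F_t)$-Brownian motions $W_k$. The functions $F_k\in C^s(\T\times[0,\infty)\times\R)$ satisfy
\begin{equation}\label{F}
|F_k|\le f_k(1+|u|),\qquad |\partial^l_{x,\rho,u}F_k|\le f_k\quad(1\le|l|\le s),\qquad \sum_kf_k^2<\infty .
\end{equation}
The initial data are $\mathcal F_0$-measurable and have unit mass, as in \cite{P}:
\begin{equation}\label{data}
(\rho_0,u_0)\in H^{s+1}\times H^s,\qquad \rho_0>0,\qquad \int\rho_0=1\qquad\text{a.s.}
\end{equation}

\subsection{Definitions and main theorems}
The notions of solution are those of \cite{P}. For convenience we let the stopping time in the first definition vanish; positivity is imposed in the second.

\begin{definition}\label{Dloc}
Let $\sigma$ be a stopping time. A triple $(\rho,u,\sigma)$ is a \emph{local strong pathwise solution} if
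\begin{enumerate}
\item $(\rho,u)(\cdot\wedge\sigma)$ is an adapted continuous process in $H^{s+1}\times H^s$, with $\rho>0$;
\item $\int_0^{T\wedge\sigma}\|u\|_{s+1}^2\,\dd t<\infty$ a.s.\ for every $T$;
\item a.s., the equations \eqref{NSK}, integrated over $[0,t\wedge\sigma]$, hold for all $t\ge0$.
\end{enumerate}
\end{definition}

\begin{definition}\label{Dmax}
Put $\mathcal W(t)=\|\rho(t)\|_{W^{2,\infty}}+\|u(t)\|_{W^{2,\infty}}$. A \emph{maximal strong pathwise solution} $(\rho,u,(\tau_R)_{R\ge1},\tau)$ consists of a.s.\ positive stopping times $\tau_R\uparrow\tau$ and of a pair $(\rho,u)$ such that each $(\rho,u,\tau_R)$ is a local strong pathwise solution, and
\[
\tau_R<\tau,\qquad \sup_{[0,\tau_R]}\mathcal W\ge R\qquad\text{on }\{\tau<\infty\}.
\]
It is \emph{global} if $\tau=\infty$ a.s. Uniqueness refers to $(\rho,u)$ and $\tau$.
\end{definition}

\begin{theorem}\label{Tloc}
Assume \eqref{F} and \eqref{data}. For all $\alpha\ge0$, $\beta\in\R$ and $\gamma\ge1$, problem \eqref{NSK} has a unique maximal strong pathwise solution. Moreover, $\sup_{t<\tau}\cZ(\rho,u)=\infty$ a.s.\ on $\{\tau<\infty\}$.
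\end{theorem}

\begin{theorem}\label{Tglob}
If in addition \eqref{SCC} and \eqref{NV} hold, this solution is global.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.3 and 2.4 of \cite{P}. There it is also assumed that $s\ge4$, that $F_k(\cdot,0,0)=0$ and $\sum f_k<\infty$, that $\rho_0$ lies between two positive deterministic constants and, for the global theorem, that the data have moments of all orders. We use only the sign of the entropy dissipation, so the endpoints of \eqref{SCC} need no separate treatment.
\end{remark}

\section{A priori estimates}\label{S3}
\noindent
Set
\[
c=\sqrt{\rho\kappa}=\rho^{\frac{\beta+1}2},\qquad A=c\,\frac{\rho_x}\rho .
\]
Then $\kappa\rho_x=cA$, $c_x=\frac{\beta+1}2A$ and $\kappa'\rho_x^2=\beta A^2$, so that
\begin{equation}\label{Gdef}
\mathcal G:=(\kappa\rho_x)_x-\tfrac12\kappa'\rho_x^2-\Pi'(\rho)=cA_x+\tfrac12A^2-\Pi'(\rho).
\end{equation}
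Since $s\ge3$, every term of \eqref{NSK} takes values in $H^1$. The equations therefore hold at each fixed $x$, where $\rho$ is $C^1$ in time. By the product rule, \eqref{NSK} is equivalent to
\begin{equation}\label{vel}
\rho_t+(\rho u)_x=0,\qquad
\dd u+uu_x\,\dd t=\big[\rho^{-1}(\mu u_x)_x+\mathcal G_x\big]\dd t+\sum_kF_k\,\dd W_k .
\end{equation}
The mass stays equal to $1$, so $\int\Pi\ge0$ by Jensen's inequality. We write $\Phi=\mathcal H+\mathcal E$.

The first lemma is the sufficiency of \eqref{SCC} from \cite{GL,ABS}, with the square completed.

\begin{lemma}\label{Lsq}
Under \eqref{SCC}, every positive $\rho\in H^3$ satisfies $\int(\rho Q)_x\,(cA_x+\frac12A^2)\ge0$.
\end{lemma}

\begin{proof}
Condition \eqref{SCC} says that $\lambda=(2\alpha-\beta-1)/3$ lies in $[0,1]$. Put $h=\mu/c=\rho^{3\lambda/2}$ and $X=cA_x+\frac\lambda2A^2$. Then $\rho Q=hA$ and $h_x=\frac{3\lambda}2\frac hcA$, whence
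\[
(\rho Q)_x=\frac hc\,(X+\lambda A^2),\qquad cA_x+\frac{A^2}2=X+\frac{1-\lambda}2A^2,\qquad (hA^3)_x=3\,\frac hc\,XA^2 .
\]
By the last identity the cross terms integrate to zero, and the integral equals
\[
\int\frac hc\Big(X^2+\frac{\lambda(1-\lambda)}2A^4\Big)\ge0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{Pent}
Assume \eqref{SCC}. Every local solution $(\rho,u,\sigma)$ satisfies
\[
\dd\Phi\le C(1+\Phi)\,\dd t+\dd\cM\quad\text{on }[0,\sigma],
\]
where $C$ depends only on $\sum f_k^2$.
\end{proposition}

\begin{proof}
If $\phi'(\rho)=\mu/\rho$, then $\phi_t+u\phi_x+\mu u_x=0$ and $\phi_x=\rho Q$. Differentiating in $x$ gives $\rho(Q_t+uQ_x)=-(\mu u_x)_x$. Hence $V=u+Q$ solves
\[
\dd V+uV_x\,\dd t=\mathcal G_x\,\dd t+\sum_kF_k\,\dd W_k .
\]
By \eqref{Gdef} and the continuity equation,
\[
\frac{\dd}{\dd t}\int\big(\Pi+\tfrac12\kappa\rho_x^2\big)=-\int\mathcal G\rho_t=-\int\rho u\,\mathcal G_x .
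\]
Apply It\^o's formula to the cubic functionals $\frac12\int\rho u^2$ and $\frac12\int\rho V^2$ on $H^1\times L^2$. The transport terms cancel against those containing $\rho_t$. With $I=\frac12\sum_k\int\rho F_k^2$ we obtain
\[
\dd\mathcal H=\Big(I-\int\mu u_x^2\Big)\dd t+\dd\cM,\qquad
\dd\mathcal E=\Big(I+\int\rho Q\,\mathcal G_x\Big)\dd t+\dd\cM .
\]
By \eqref{F}, $I\le(1+2\mathcal H)\sum f_k^2$. By Lemma~\ref{Lsq} and the convexity of $\Pi$,
\[
\int\rho Q\,\mathcal G_x=-\int(\rho Q)_x\big(cA_x+\tfrac12A^2\big)-\int\frac\mu\rho\,\Pi''\rho_x^2\le0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{Pvac}
Assume \eqref{SCC} and \eqref{NV}. There is an increasing function $\Psi:[0,\infty)\to[0,\infty)$ such that $\cZ(\rho,u)\le\Psi(\Phi)$ for all $(\rho,u)\in H^1\times L^2$ with $\rho>0$ and $\int\rho=1$.
\end{proposition}

\begin{proof}
We have $\int\rho^\beta\rho_x^2\le2\Phi$ and $\int\rho^{2\alpha-3}\rho_x^2=\int\rho Q^2\le4\Phi$. One of the two exponents lies in $[-3,-2]$. Indeed, if $\alpha\le\frac12$ this is true of $2\alpha-3$, and if $\alpha>\frac12$ then $-3<2\alpha-4\le\beta\le-2$. Call this exponent $\nu$. Since $\rho$ takes the value $1$ somewhere,
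\[
\|\log\rho\|_\infty^2\le\Big(\int\frac{|\rho_x|}\rho\Big)^2\le\int\rho^\nu\rho_x^2\;\int\rho^{-\nu-2}\le4\Phi,
\]
where the last step uses $0\le-\nu-2\le1$ and Jensen's inequality. With $\rho$ bounded above and below, $\mathcal H$ controls $\|\rho_x\|_0$ and $\|u\|_0$.
\end{proof}

\section{Local well-posedness}\label{S4}
\noindent
In this section $\alpha$ and $\beta$ are arbitrary. We fix an integer $R\ge1$, on which all constants may depend, and solve a system that agrees with \eqref{NSK} while $\cZ\le R$.

\subsection{The parabolic system}
Let $\psi$ be a primitive of $c(\rho)/\rho$. It is a diffeomorphism of $(0,\infty)$ onto an open interval $J$. Put $r=\psi(\rho)$, so that $r_x=A$, and regard $c$, $a=\mu/\rho$ and $p'=\gamma\rho^{\gamma-1}$ as smooth positive functions of $r\in J$. By \eqref{Gdef}, system \eqref{vel} reads
\begin{equation}\label{ru}
\begin{aligned}
r_t&=-cu_x-ur_x,\\
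\dd u&=\Big[(cr_{xx}+au_x)_x+r_xr_{xx}+\frac ac\,r_xu_x-uu_x-\frac{p'}c\,r_x\Big]\dd t+\sum_kF_k\,\dd W_k .
\end{aligned}
\end{equation}
The Fourier multiplier $1+\partial_x$ is an isomorphism from $H^{m+1}$ onto $H^m$. We may therefore use $q=r+r_x$ as unknown. From now on $r$ stands for $(1+\partial_x)^{-1}q$, and
\begin{equation}\label{rq}
\|r\|_\infty\le C\|q\|_0,\qquad r_x=q-r,\qquad r_{xx}=q_x-q+r .
\end{equation}
Applying $1+\partial_x$ to the first equation, we find that \eqref{ru} is equivalent to
\[
q_t=-(cu_x)_x+N_1,\qquad \dd u=\big[(cq_x+au_x)_x+N_2\big]\dd t+\sum_kF_k\,\dd W_k,
\]
where
\[
N_1=-cu_x-ur_x-u_xr_x-ur_{xx},\qquad
N_2=-(cr_x)_x+r_xr_{xx}+\frac ac\,r_xu_x-uu_x-\frac{p'}c\,r_x .
\]

Choose a smooth $\chi:\R\to J$ which is the identity on $\psi([e^{-R},e^R])$ and whose derivative has compact support. Its range is compact, so there is $\eps>0$ such that $\eps<\min(a/c,\,c/a)$ on this range. Put
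\[
v=u+\eps q,\qquad U=(q,v),\qquad b=a-\eps c .
\]
Then \eqref{ru} becomes
\begin{equation}\label{par}
\dd U=\big[(M(r)U_x)_x+N(U)\big]\dd t+\sum_kG_k(U)\,\dd W_k,\qquad
M=\begin{pmatrix}\eps c&-c\\ c-\eps b&b\end{pmatrix},
\end{equation}
with $N=(N_1,N_2+\eps N_1)$ and $G_k=\big(0,F_k(x,\psi^{-1}(r),v-\eps q)\big)$. On the range of $\chi$ we have $b>0$ and $\eps b\le c$. Hence $\eps b|\xi_1\xi_2|\le\frac12(\eps c\,\xi_1^2+b\,\xi_2^2)$, and for some $\delta>0$
\begin{equation}\label{coer}
\xi\cdot M\xi=\eps c\,\xi_1^2-\eps b\,\xi_1\xi_2+b\,\xi_2^2\ge\tfrac12\big(\eps c\,\xi_1^2+b\,\xi_2^2\big)\ge\delta|\xi|^2\qquad(\xi\in\R^2).
\end{equation}
All that we need to know about $N$ is that, by \eqref{rq}, its components are finite sums of terms
\begin{equation}\label{form}
g(r),\quad g(r)y,\quad g(r)y_x,\quad g(r)yz,\quad g(r)yz_x,\qquad y,z\in\{q,v\},\quad g\in C^\infty(J).
\end{equation}

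We now truncate. Replace $r$ by $\chi(r)$ in $M(r)$, in $\psi^{-1}(r)$ and in each coefficient $g(r)$, keeping the same names. These functions of $r$ then belong to the class $\mathcal C$ of smooth functions on $\R$ with compactly supported derivative, and \eqref{coer} holds for all $r\in\R$. Let $\mathcal O_R$ be the set of those $U$ that come from a pair $(\rho,u)\in H^1\times L^2$ with $\rho>0$ and $\cZ(\rho,u)<R$. It is open in $L^2$ and contained in a ball $\{\|U\|_0\le L\}$. With $\theta(U)=\min\{1,(L+1-\|U\|_0)_+\}$, consider
\begin{equation}\label{trunc}
\dd U=\cA(U)\,\dd t+\sum_kG_k(U)\,\dd W_k,\qquad \cA(U)=(M(r)U_x)_x+\theta(U)N(U).
\end{equation}
On the closure of $\mathcal O_R$ the truncations have no effect, and \eqref{trunc} is \eqref{par}.

\subsection{Estimates for the truncated system}

\begin{lemma}\label{Lest}
For $1\le m\le s$ and $U\in H^{m+1}$,
\begin{equation}\label{growth}
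\|\cA(U)\|_{m-1}+\|G(U)\|_m\le C\|U\|_{m+1}+C(1+\|U\|_\infty)^m(1+\|U\|_m).
\end{equation}
For $0\le m\le s$ and $U\in H^{m+2}$,
\begin{equation}\label{tame}
2(\cA(U),U)_m+\|G(U)\|_m^2+\delta\|U\|_{m+1}^2\le C(1+\|U\|_\infty)^{2m}(1+\|U\|_m^2).
\end{equation}
For $U,\tilde U\in H^2$, $E=U-\tilde U$ and $K=1+\|U\|_1+\|\tilde U\|_1$,
\begin{equation}\label{mono}
2(\cA(U)-\cA(\tilde U),E)_0+2\|G(U)-G(\tilde U)\|_0^2\le CK^4\|E\|_0^2 .
\end{equation}
Finally, $G$ is Lipschitz for the norm $\|\cdot\|_0$, and $\cA:H^2\to L^2$ is Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
Call a \emph{monomial of type $(n,j)$} the product of some $g(r)$, $g\in\mathcal C$, with at most $n$ factors $\partial_x^{j_i}y_i$, where $y_i\in\{q,v\}$ and $\sum j_i\le j$. The terms \eqref{form} are of type $(2,1)$. We have $\partial_xg(r)=g'(r)q-rg'(r)$, and both $g'$ and $rg'$ lie in $\mathcal C$. So the derivative of a monomial of type $(n,j)$ is a sum of monomials of type $(n+1,j+1)$. By Lemma~\ref{Lprod}, for $n,j\ge1$ a monomial of type $(n,j)$ has $L^2$ norm at most $C(1+\|U\|_\infty)^{n-1}(1+\|U\|_j)$.

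By induction on $j\ge1$,
\[
\partial_x^{j-1}\cA(U)=M(r)\,\partial_x^{j+1}U+\mathcal R_j,
\]
where the components of $\mathcal R_j$ are sums of monomials of type $(j+1,j)$, some of them multiplied by the number $\theta(U)\in[0,1]$. Likewise, for $1\le j\le s$, the chain rule expresses $\partial_x^jG_k(U)$ as a sum of monomials of type $(j,j)$, each multiplied by a partial derivative of $F_k$ of order between $1$ and $j$. With \eqref{F} this gives $\|G(U)\|_0\le C(1+\|U\|_0)$ and
\begin{equation}\label{rem}
\|\mathcal R_j\|_0+\|\partial_x^jG(U)\|_0\le C(1+\|U\|_\infty)^j(1+\|U\|_j),\qquad1\le j\le s .
\end{equation}
Estimate \eqref{growth} follows.

For $j\ge1$, integration by parts and \eqref{coer} yield
\[
2(\partial_x^j\cA(U),\partial_x^jU)_0=-2\big(M(r)\partial_x^{j+1}U+\mathcal R_j,\,\partial_x^{j+1}U\big)_0\le-\delta\|\partial_x^{j+1}U\|_0^2+\delta^{-1}\|\mathcal R_j\|_0^2 .
\]
For $j=0$ we use the cut-off. If $\theta(U)\ne0$ then $\|U\|_0\le L+1$. In that case $\|N(U)\|_{L^1}\le C(1+\|U\|_1)$ by \eqref{form}, and $\|U\|_\infty\le C\|U\|_1^{1/2}$ by \eqref{interp}. Hence, for every $U$,
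\[
2(\cA(U),U)_0\le-2\delta\|U_x\|_0^2+C(1+\|U\|_1)^{3/2}\le-\delta\|U\|_1^2+C(1+\|U\|_0^2).
\]
Summing over $0\le j\le m$ and using \eqref{rem} gives \eqref{tame}.

For the differences, \eqref{rq} gives $\|g(r)-g(\tilde r)\|_\infty\le C\|E\|_0$ for each $g\in\mathcal C$. Together with \eqref{F}, this shows that $\|G(U)-G(\tilde U)\|_0\le C\|E\|_0$. Together with \eqref{form}, the embedding $H^1\subset L^\infty$ and the bound $|\theta(U)-\theta(\tilde U)|\le\|E\|_0$, it shows that
\[
\|\theta(U)N(U)-\theta(\tilde U)N(\tilde U)\|_0\le CK^2\|E\|_1 .
\]
Write $M(r)U_x-M(\tilde r)\tilde U_x=M(r)E_x+(M(r)-M(\tilde r))\tilde U_x$ and integrate by parts. By \eqref{coer},
\[
(\cA(U)-\cA(\tilde U),E)_0\le-\delta\|E_x\|_0^2+CK^2\|E\|_0\|E\|_1,
\]
and Young's inequality gives \eqref{mono}. The same bounds prove the last claim, because $H^1$ is an algebra and $U\mapsto M(r)$ is Lipschitz from bounded subsets of $L^2$ to $H^1$.
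\end{proof}

\subsection{Solvability of the truncated system}

\begin{proposition}\label{Ptrunc}
For every $\mathcal F_0$-measurable $U_0$ with values in $H^s$, equation \eqref{trunc} has an adapted solution with $U(0)=U_0$ and
\[
U\in C([0,T];H^s)\cap L^2(0,T;H^{s+1})\quad\text{a.s., for every }T.
\]
Two adapted solutions that start from $U_0$ and are continuous in $H^2$ up to a stopping time coincide up to that time.
\end{proposition}

\begin{proof}
If $E$ is the difference of two solutions, It\^o's formula and \eqref{mono} give $\dd\|E\|_0^2\le CK^4\|E\|_0^2\,\dd t+\dd\cM$. By Lemma~\ref{Lgr}(ii), applied to the stopped process, $E=0$. It remains to prove existence.

Let $P_n$ be the projection onto trigonometric polynomials of degree at most $n$, and $P_n^\perp=I-P_n$. These projections are orthogonal in every $H^m$, and $\|P_n^\perp f\|_0\le n^{-1}\|f\|_1$. The finite-dimensional equation
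\[
\dd U_n=P_n\cA(U_n)\,\dd t+\sum_kP_nG_k(U_n)\,\dd W_k,\qquad U_n(0)=P_nU_0,
\]
has locally Lipschitz coefficients of linear growth, so it has a global solution. Fix $T$ and put
\[
S_m(U)=\sup_{[0,T]}\|U\|_m^2+\int_0^T\|U\|_{m+1}^2\,\dd t .
\]

\emph{Step 1: bounds.} By It\^o's formula and \eqref{tame}, $Y=1+\|U_n\|_m^2$ satisfies
\[
\dd Y+\delta\|U_n\|_{m+1}^2\,\dd t\le\Lambda Y\,\dd t+\dd\cM,\qquad\Lambda=C(1+\|U_n\|_\infty)^{2m}.
\]
By Lemma~\ref{Lgr}(i), the sequence $S_m(U_n)$ is bounded in probability as soon as $\int_0^T\Lambda\,\dd t$ is. This integral is constant for $m=0$. It is at most $C_T(1+S_0(U_n))$ for $m=1$, and at most $C_T(1+S_1(U_n))^s$ for $m=s$. Taking these three values of $m$ in turn, we conclude that $S_s(U_n)$ is bounded in probability.

\emph{Step 2: convergence.} Let $n<n'$ and $E=U_n-U_{n'}$. Then $P_{n'}E=E$. The drift of $E$ is
\[
P_{n'}\big[\cA(U_n)-\cA(U_{n'})-P_n^\perp\cA(U_n)\big],
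\]
and its noise coefficients have the same form with $G_k$ in place of $\cA$. By \eqref{growth} with $m=2$,
\begin{equation}\label{err}
\|P_n^\perp\cA(U_n)\|_0+\|P_n^\perp G(U_n)\|_0\le Cn^{-1}(1+\|U_n\|_3)^3 .
\end{equation}
It\^o's formula and \eqref{mono} therefore give
\[
\dd\|E\|_0^2\le\Big[C(1+\|U_n\|_1+\|U_{n'}\|_1)^4\|E\|_0^2+Cn^{-2}(1+\|U_n\|_3)^6\Big]\dd t+\dd\cM ,
\]
and $\|E(0)\|_0\le n^{-1}\|U_0\|_1$. By Step 1 and Lemma~\ref{Lgr}(ii), $\sup_{[0,T]}\|E\|_0\to0$ in probability as $n\to\infty$, uniformly in $n'$. By \eqref{interp} and Step 1, the same is true of $\sup_{[0,T]}\|E\|_2$. So $U_n$ converges in probability in $C([0,T];H^2)$, for every $T$, to an adapted process $U$.

By \eqref{err} and the Lipschitz properties in Lemma~\ref{Lest}, $P_n\cA(U_n)\to\cA(U)$ and $P_nG(U_n)\to G(U)$ in the norm $\|\cdot\|_0$, uniformly on $[0,T]$, in probability. The time integrals and the stochastic integrals then converge in probability, and $U$ solves \eqref{trunc}. Along an a.s.\ convergent subsequence, $S_s(U)\le\liminf S_s(U_n)$. Fatou's lemma gives $\PP(S_s(U)>a)\le\sup_n\PP(S_s(U_n)>a)$, so $S_s(U)<\infty$ a.s.

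\emph{Step 3: continuity in $H^s$.} Now let $E=(P_{n'}-P_n)U$ with $n<n'$. Since $(f,g)_s\le C\|f\|_{s-1}\|g\|_{s+1}$, It\^o's formula gives
\[
\dd\|E\|_s^2\le\Big[C\|P_n^\perp\cA(U)\|_{s-1}\|U\|_{s+1}+\|P_n^\perp G(U)\|_s^2\Big]\dd t+\dd\cM .
\]
By \eqref{growth} with $m=s$ and dominated convergence, the integral of the bracket over $[0,T]$ tends to $0$ a.s. So does $\|E(0)\|_s\le\|P_n^\perp U_0\|_s$. By Lemma~\ref{Lgr}(ii), $P_nU$ is Cauchy in probability in $C([0,T];H^s)$, and its limit is $U$.
\end{proof}

\subsection{Proof of Theorem \ref{Tloc}}
For each $R$, solve \eqref{trunc} with the initial value that corresponds to $(\rho_0,u_0)$. Let $\sigma_R$ be the first time at which the solution is outside $\mathcal O_R$. Undoing the change of unknowns gives a local solution of \eqref{NSK} on $[0,\sigma_R]$, and $\sigma_R$ is the first time at which $\cZ\ge R$. Conversely, every local solution of \eqref{NSK} yields a solution of \eqref{trunc} until the first time at which $\cZ\ge R$. Since $R$ is arbitrary, Proposition~\ref{Ptrunc} shows that any two local solutions agree on their common interval of existence.

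Hence the times $\sigma_R$ increase to a stopping time $\tau$, and the solutions fit together into one pair $(\rho,u)$ on $[0,\tau)$. If $R>\cZ(\rho_0,u_0)$, then $\sigma_R>0$, and $\cZ=R$ at time $\sigma_R$ whenever this time is finite. Thus $\tau>0$. On $\{\tau<\infty\}$ we also get $\sigma_R<\sigma_{R+1}\le\tau$ for large $R$, and $\sup_{t<\tau}\cZ=\infty$.

Integrating the continuity equation along characteristics gives
\[
\|\log\rho(t)\|_\infty\le\|\log\rho_0\|_\infty+\int_0^t\|u_x\|_\infty\,\dd t' .
\]
A bound on $\mathcal W$ over a bounded time interval therefore implies a bound on $\cZ$. So on $\{\tau<\infty\}$ the function $\mathcal W$, which is continuous on $[0,\tau)$, is unbounded. The stopping times
\[
\tau_R=\inf\{t<\tau:\ \mathcal W(t)\ge\mathcal W(0)+R\},\qquad\inf\emptyset=\infty,
\]
then satisfy Definition~\ref{Dmax}. Finally, two maximal solutions agree before the smaller of their lifetimes. If one lifetime were strictly smaller than the other, $\mathcal W$ would be bounded up to that time, contrary to Definition~\ref{Dmax}. \qed

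\section{Proof of the main result}\label{S5}

\begin{proof}[Proof of Theorem \ref{Tglob}]
Fix $T$, and let $\sigma_R$ be as in the previous proof. By Proposition~\ref{Pent}, Lemma~\ref{Lgr}(i) applies to the processes $1+\Phi(\cdot\wedge\sigma_R)$, whose initial value and rate $\Lambda=C$ do not depend on $R$. So the random variables $\sup_{[0,T\wedge\sigma_R]}\Phi$, $R\ge1$, are bounded in probability. By Proposition~\ref{Pvac}, so are the variables $\sup_{[0,T\wedge\sigma_R]}\cZ$. Consequently
\[
\PP(\tau\le T)\le\PP(\sigma_R\le T)\le\PP\Big(\sup_{[0,T\wedge\sigma_R]}\cZ\ge R\Big)\longrightarrow0\qquad(R\to\infty).
\]
As $T$ is arbitrary, $\tau=\infty$ a.s.
\end{proof}

\begin{remark}
If $-3\le\beta\le-2$, the proofs of Propositions~\ref{Pent} and~\ref{Pvac} work with $\mathcal H$ in place of $\Phi$ and with $\nu=\beta$, and they do not use Lemma~\ref{Lsq}. In this strip the solution is therefore global for every $\alpha\ge0$, whether or not \eqref{SCC} holds.
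\end{remark}

\appendix
\section{Two auxiliary lemmas}
\noindent
Besides It\^o calculus in Hilbert spaces \cite{DZ}, we have used the interpolation inequalities
\begin{equation}\label{interp}
\|f\|_\infty^2\le C\|f\|_0\|f\|_1,\qquad \|f\|_2\le C\|f\|_0^{1/3}\|f\|_3^{2/3},
\end{equation}
and the two lemmas below. The first is Moser's classical product estimate.

\begin{lemma}\label{Lprod}
Let $n,j\ge1$ and $j_1+\dots+j_n\le j$. If $y_1,\dots,y_n$ are components of $U\in H^j$, then
\[
\|\partial_x^{j_1}y_1\cdots\partial_x^{j_n}y_n\|_0\le C\|U\|_\infty^{n-1}\|U\|_j .
\]
\end{lemma}

\begin{proof}
Let $m=\sum j_i$. The case $m=0$ is clear. Otherwise, combine H\"older's inequality with the Gagliardo--Nirenberg inequalities \cite{N}
\[
\|\partial_x^if\|_{L^{2m/i}}\le C\|f\|_\infty^{1-i/m}\|f\|_m^{i/m},\qquad0\le i\le m .\qedhere
\]
\end{proof}

The second is a stochastic Gronwall lemma of the kind found in \cite{L,S,G}.

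\begin{lemma}\label{Lgr}
Let $Y\ge0$ be a real It\^o process with
\[
\dd Y+D\,\dd t\le(\Lambda Y+\eta)\,\dd t+\dd\cM,
\]
where $D,\Lambda,\eta\ge0$ are progressively measurable and have locally integrable paths. Put $Y^*=\sup_{t\le T}\big(Y(t)+\int_0^tD\big)$ and $H(t)=Y(0)+\int_0^t\eta$. Then, for all $a,b,\ell>0$,
\begin{equation}\label{gr}
\PP(Y^*>a)\le\frac{e^\ell b}a+\PP\big(H(T)>b\big)+\PP\Big(\int_0^T\Lambda\,\dd t>\ell\Big).
\end{equation}
In particular, for a family of such processes with $\int_0^T\Lambda\,\dd t$ bounded in probability:
\begin{itemize}
\item[(i)] if $H(T)$ is bounded in probability, so is $Y^*$;
\item[(ii)] if $H(T)\to0$ in probability, then $Y^*\to0$ in probability; if $H(T)=0$, then $Y^*=0$ a.s.
\end{itemize}
\end{lemma}

\begin{proof}
The weight $w(t)=\exp(-\int_0^t\Lambda)$ is nonincreasing and at most $1$. The product rule gives
\[
0\le w(t)\Big(Y(t)+\int_0^tD\Big)\le H(t)+\int_0^tw\,\dd\cM .
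\]
Let $\zeta=\inf\{t:H(t)>b\}$. The local martingale $B(t)=b+\int_0^{t\wedge\zeta}w\,\dd\cM$ is nonnegative: this is trivial if $\zeta=0$, and otherwise it follows from the display. So $B$ is a supermartingale, and $\PP(\sup B\ge x)\le b/x$ for $x>0$. On the event where $H(T)\le b$ and $\int_0^T\Lambda\le\ell$, we have $\zeta\ge T$ and $Y^*\le e^\ell\sup B$. This proves \eqref{gr}. For (i), choose $\ell$ and $b$ large and then let $a\to\infty$. For (ii), fix $a$, pass to the limit in the family, and then let $b\to0$ and $\ell\to\infty$ in this order.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} A. Agresti and M. Veraar, \textit{The critical variational setting for stochastic evolution equations}, Probab. Theory Related Fields 188 (2024), 957--1015.

\bibitem{ABS} P. Antonelli, D. Bresch and S. Spirito, \textit{Global weak solutions of the Navier--Stokes--Korteweg equations in one dimension}, arXiv:2502.17147.

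\bibitem{BDD} S. Benzoni-Gavage, R. Danchin and S. Descombes, \textit{On the well-posedness for the Euler--Korteweg model in several space dimensions}, Indiana Univ. Math. J. 56 (2007), 1499--1579.

\bibitem{BFH} D. Breit, E. Feireisl and M. Hofmanov\'a, \textit{Local strong solutions to the stochastic compressible Navier--Stokes system}, Comm. Partial Differential Equations 43 (2018), 313--345.

\bibitem{BD} D. Bresch and B. Desjardins, \textit{Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model}, Comm. Math. Phys. 238 (2003), 211--223.

\bibitem{BH} C. Burtea and B. Haspot, \textit{Existence of global strong solution for the Navier--Stokes--Korteweg system in one dimension for strongly degenerate viscosity coefficients}, Pure Appl. Anal. 4 (2022), 449--485.

\bibitem{CH} F. Charve and B. Haspot, \textit{Existence of a global strong solution and vanishing capillarity-viscosity limit in one dimension for the Korteweg system}, SIAM J. Math. Anal. 45 (2013), 469--494.

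\bibitem{CCDZ} Z. Chen, X. Chai, B. Dong and H. Zhao, \textit{Global classical solutions to the one-dimensional compressible fluid models of Korteweg type with large initial data}, J. Differential Equations 259 (2015), 4376--4411.

\bibitem{DD} R. Danchin and B. Desjardins, \textit{Existence of solutions for compressible fluid models of Korteweg type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 97--133.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \textit{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{DPS1} D. Donatelli, L. Pescatore and S. Spirito, \textit{Global regularity for the one-dimensional stochastic Quantum-Navier--Stokes equations}, arXiv:2401.10064.

\bibitem{DPS2} D. Donatelli, L. Pescatore and S. Spirito, \textit{Invariant measures for the one-dimensional stochastic Navier--Stokes--Korteweg equations}, arXiv:2606.07423.

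\bibitem{G} S. Geiss, \textit{Sharp convex generalizations of stochastic Gronwall inequalities}, arXiv:2112.05047.

\bibitem{GL} P. Germain and P. G. LeFloch, \textit{Finite energy method for compressible fluids: the Navier--Stokes--Korteweg model}, Comm. Pure Appl. Math. 69 (2016), 3--61.

\bibitem{GZ} N. Glatt-Holtz and M. Ziane, \textit{Strong pathwise solutions of the stochastic Navier--Stokes system}, Adv. Differential Equations 14 (2009), 567--600.

\bibitem{J} A. J\"ungel, \textit{Global weak solutions to compressible Navier--Stokes equations for quantum fluids}, SIAM J. Math. Anal. 42 (2010), 1025--1045.

\bibitem{K} M. Kotschote, \textit{Strong solutions for a compressible fluid model of Korteweg type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 679--696.

\bibitem{L} E. Lenglart, \textit{Relation de domination entre deux processus}, Ann. Inst. H. Poincar\'e Sect. B 13 (1977), 171--179.

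\bibitem{LR} W. Liu and M. R\"ockner, \textit{SPDE in Hilbert space with locally monotone coefficients}, J. Funct. Anal. 259 (2010), 2902--2922.

\bibitem{MV} A. Mellet and A. Vasseur, \textit{Existence and uniqueness of global strong solutions for one-dimensional compressible Navier--Stokes equations}, SIAM J. Math. Anal. 39 (2008), 1344--1365.

\bibitem{N} L. Nirenberg, \textit{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa 13 (1959), 115--162.

\bibitem{P} L. Pescatore, \textit{Global unique solvability of the 1D stochastic Navier--Stokes--Korteweg equations}, arXiv:2603.24398.

\bibitem{S} M. Scheutzow, \textit{A stochastic Gronwall lemma}, arXiv:1304.5424.

\end{thebibliography}

\end{document}
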